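\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\im}{\operatorname{im}}
\newcommand{\en}{\operatorname{End}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\ig}{\operatorname{IG}}
\newcommand{\gh}{\operatorname{GH}}
\newcommand{\fd}{\operatorname{FD}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\el}{\mathrel{\mathcal{L}}}
\newcommand{\ar}{\mathrel{\mathcal{R}}}
\newcommand{\hbarr}{\overline{H}}
\newcommand{\two}{\mathbf{2}}

\begin{document}

\title[Maximal subgroups of IG$(E)$ and distributive lattices]{All finitely presented groups arise from the idempotent endomorphisms of free distributive lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
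Gould and Yang realised an arbitrary group $G$ as a maximal subgroup of the free idempotent generated semigroup $\ig(E)$ over the endomorphism monoid of a free $G$-act. That monoid is built from $G$, and is infinite whenever $G$ is. We show that one classical sequence of finite monoids accounts for all finitely presented groups.

Let $E$ be the biordered set of idempotent endomorphisms of the free distributive lattice of rank $n$. Every finitely presented group is a maximal subgroup of $\ig(E)$ once $n$ is large enough, a rank logarithmic in the length of the presentation being sufficient, and the word problem of $\ig(E)$ is undecidable for all $n\geq 40$. In contrast, for a free algebra in any variety, an idempotent endomorphism whose image is small compared with the rank always yields the automorphism group of that image.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a semigroup with set of idempotents $E=E(S)$. The subsemigroup $\langle E\rangle$ is often a large part of $S$: it contains all singular transformations of a finite set \cite{howie}, and all singular square matrices over a field \cite{erdos}. A product $ef$ of idempotents is \emph{basic} if $\{e,f\}\cap\{ef,fe\}\neq\emptyset$, in which case it is again idempotent. With its basic products, $E$ is a \emph{biordered set} in the sense of Nambooripad \cite{namb}, and the \emph{free idempotent generated semigroup} over $E$ is
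\[
\ig(E)=\langle\, \bar e\ (e\in E)\ :\ \bar e\bar f=\overline{ef}\ \text{ whenever $ef$ is basic}\,\rangle .
\]
The assignment $\bar e\mapsto e$ extends to a morphism $\phi:\ig(E)\to S$, which is a bijection on idempotents \cite{easdown}. We write $\hbarr_e$ for the maximal subgroup of $\ig(E)$ at $\bar e$ and $H_e$ for that of $S$ at $e$, so that $\phi$ maps $\hbarr_e$ into $H_e$.

The groups $\hbarr_e$ were long expected to be free, until Brittenham, Margolis and Meakin found a counterexample \cite{bmm1}. Gray and Ru\v{s}kuc \cite{gr1} then proved that every group occurs, and that the groups arising from finite semigroups are exactly the finitely presented ones. Dolinka and Ru\v{s}kuc \cite{dr} obtained the same conclusions using bands. The semigroups in these two papers are designed to encode a given group, as is the finite band with which Dolinka, Gray and Ru\v{s}kuc \cite{dgr} showed that the word problem of $\ig(E)$ can be undecidable even when those of its maximal subgroups are not.

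Naturally occurring semigroups have behaved much better. For an idempotent of rank $r$, $1\leq r\leq n-2$, the group $\hbarr_e$ is $\mathcal S_r$ for the full transformation monoid $\mathcal T_n$ \cite{gr2}, is $G\wr\mathcal S_r$ for the endomorphism monoid of the free $G$-act of rank $n$ \cite{gy,ydg}, and is $\mathbb Z\times\mathcal S_r$ for the partition monoid \cite{egmr}. For $n\times n$ matrices over a division ring $Q$ and $r<n/3$ it is $\operatorname{GL}_r(Q)$ \cite{bmm2,dg}. Moreover, $\ig(E(\mathcal T_n))$ has decidable word problem \cite{ydg2}. The rank 1 case for free $G$-acts is the theorem of Gould and Yang \cite{gy} that every group arises from a natural biordered set. There, however, $G$ is already a maximal subgroup of $S$. Gould and Yang close by pointing out that their construction does not give a \emph{finite} biordered set for each finitely presented group. Can natural finite biordered sets do this?

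We show that they can, and that the monoids need not depend on the group. Let $\fd_n$ be the free distributive lattice of rank $n$, with or without bounds. Its endomorphism monoid is finite; in the bounded case it is dual to the monoid of order-preserving self-maps of the Boolean lattice $\{0,1\}^n$. Our main result, Theorem~\ref{thm:main}, is that \emph{every finitely presented group is a maximal subgroup of $\ig(E(\en\fd_n))$ for all sufficiently large $n$}. For a presentation of length $\ell$ it is enough to have $n\geq(3+o(1))\log_2\ell$. It follows that the word problem of $\ig(E(\en\fd_n))$ is undecidable for every $n\geq40$. To our knowledge this is the first classical family of finite monoids for which undecidability has been shown. The same proof applies to order-preserving maps of five-dimensional grids. It also shows that a single monoid, that of the order-preserving self-maps of the power set of $\mathbb N$, yields every group of cardinality at most $2^{\aleph_0}$. In all these realisations $\phi$ maps $\hbarr_e$ to the trivial group.

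Section~\ref{sec:prelim} collects the preliminaries, and Section~\ref{sec:main} contains the construction. In Section~\ref{sec:stable} we show that this behaviour requires idempotents with large image: for free algebras in an arbitrary variety, $\hbarr_e\cong H_e$ whenever the rank is large compared with $\im e$.

We rely on the topological description of $\hbarr_e$ from \cite{namb,bmm1,gr1}, and Section~\ref{sec:stable} uses the covering method of \cite{bmm2}. Our passage from a bipartite graph to a simplicial complex is in the manner of Dowker \cite{dowker}. The complex that results is a relative of the Hom complexes of graph colouring, for which universality theorems are known \cite{csorba,docht}, although we do not use them. The work here lies in making such a complex appear, with no extra generators or relations, inside a prescribed monoid.

\section{Preliminaries: singular squares, retracts and clique complexes}\label{sec:prelim}

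Maps are composed from left to right. An \emph{$E$-square} $\begin{bmatrix}e&f\\h&g\end{bmatrix}$ consists of idempotents with $e\ar f\el g\ar h\el e$. It is \emph{singular} if for some $k\in E$ one of the following holds:
\begin{align*}
&ek=e,\quad fk=f,\quad ke=h,\quad kf=g &&\text{(up-down)},\\
&ke=e,\quad kh=h,\quad ek=f,\quad hk=g &&\text{(left-right)}.
\end{align*}
The \emph{Graham--Houghton complex} $\gh(E)$ has as vertices the $\mathcal R$-classes and the $\mathcal L$-classes that contain idempotents. Each $e\in E$ is an edge joining $L_e$ to $R_e$, and a 2-cell is attached along each singular square. Homotopies of walks always fix the endpoints.

\begin{prop}\cite{namb,bmm1,gr1}\label{prop:gh}
Let $e\in E$. Sending a closed walk at $L_e$ with successive edges $e_1,\dots,e_{2m}$ to $\bar e\,\bar e_1\cdots\bar e_{2m}$ induces an isomorphism $\pi_1(\gh(E),L_e)\to\hbarr_e$.
\end{prop}

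For regular $S$ this is found in \cite{bmm1}; for arbitrary $S$ it is the topological form of \cite[Theorem 5]{gr1}.

Now let $S$ be a semigroup of transformations of a set. Two idempotents are $\mathcal L$-related exactly when they have the same image, and $\mathcal R$-related exactly when they have the same kernel. If $e\ar f$, then $ef=f$ and $fe=e$, so $f$ restricts to a bijection $\im e\to\im f$ whose inverse is the restriction of $e$.

A \emph{retract} is the image of an idempotent of $S$. We identify retracts with the $\mathcal L$-vertices of $\gh(E)$. Let $\Delta(S)$ be the simplicial complex whose vertices are the retracts, a finite set of them being a simplex when they are the images of mutually $\mathcal R$-related idempotents.

\begin{lem}\label{lem:delta}
Let $\Delta$ be a connected component of $\Delta(S)$. Suppose that for every edge $\{M,M'\}$ of $\Delta$:
\begin{enumerate}
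\item[(i)] $M\cup M'$ is a retract;
\item[(ii)] all pairs of idempotents $e\ar f$ with $\im e=M$ and $\im f=M'$ induce the same bijection between $M$ and $M'$.
\end{enumerate}
Then $\hbarr_e\cong\pi_1(\Delta)$ for every idempotent $e$ whose image is a vertex of $\Delta$.
\end{lem}

\begin{proof}
Call a walk $(M,\rho,M')$ in $\gh(E)$, where $\rho$ is an $\mathcal R$-class, a \emph{crossing}. Every walk between retracts is a product of crossings, and a crossing with $M=M'$ is null-homotopic.

Let $\{M,M'\}$ be an edge of $\Delta$ and fix an idempotent $k$ with image $M\cup M'$. Consider a crossing from $M$ to $M'$, with edges $e\ar f$. Since $ek=e$ and $fk=f$, the elements $ke$ and $kf$ are $\mathcal R$-related idempotents with images $M$ and $M'$. Hence $\begin{bmatrix}e&f\\ke&kf\end{bmatrix}$ is an up-down singular square, and our crossing is homotopic to the one through $R_{ke}$. By (ii), $ke$ does not depend on the crossing chosen. Thus all crossings from $M$ to $M'$ are homotopic.

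Send each directed edge $(M,M')$ of $\Delta$ to this homotopy class. The three sides of a triangle of $\Delta$ can be represented by crossings through a single $\rho$, so the triangle relations are respected. We obtain a morphism from the edge-path group of $\Delta$ to the fundamental group of the corresponding component of $\gh(E)$.

In the other direction, choose a neighbour $M_\rho$ of each $\rho$, and send the edge from $M$ to $\rho$ to the (possibly constant) path $(M,M_\rho)$ in $\Delta$. As $\{M,M_\rho,M'\}$ is a simplex, any crossing $(M,\rho,M')$ goes to a path homotopic to $(M,M')$. The boundary of a 2-cell is a crossing from some $M$ to some $M'$ followed by a crossing back, so its image is null-homotopic. The two morphisms are therefore well defined and mutually inverse, and Proposition~\ref{prop:gh} applies.
\end{proof}

For a complete lattice $X$, let $\oo(X)$ be the monoid of all order-preserving maps $X\to X$, and $\oo_{01}(X)$ the submonoid of those fixing $0$ and $1$. The next fact is standard; see \cite{bb}.

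\begin{lem}\label{lem:retract}
A subset $M$ of $X$ that contains $0$ and $1$, and is a complete lattice in the induced order, is the image of an idempotent of $\oo_{01}(X)$.
\end{lem}

\begin{proof}
Send $x\in X$ to the join, calculated in $M$, of $\{m\in M:m\leq x\}$.
\end{proof}

Let $\two=\{0,1\}$. The free bounded distributive lattice of rank $n$ is the lattice of order-preserving maps $\two^n\to\two$, freely generated by the projections. An endomorphism is thus given by an $n$-tuple of such maps, that is, by an element of $\oo(\two^n)$, acting by substitution. So $\en\fd_n$ is anti-isomorphic to $\oo(\two^n)$. Without bounds the two constant maps are omitted, and $\en\fd_n$ is anti-isomorphic to $\oo_{01}(\two^n)$. Reversing the multiplication of $S$ reverses that of $\ig(E)$, and does not change the isomorphism types of its maximal subgroups.

Finally we encode groups by graphs. The \emph{clique complex} $K(\Gamma)$ of a simple graph $\Gamma$ has the finite cliques of $\Gamma$ as its simplices. A \emph{non-edge} is a set of two distinct non-adjacent vertices. Presentations are assumed to have at least one generator, and the \emph{length} of a finite presentation is the number of generators plus the sum of the lengths of the relators.

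\begin{lem}\label{lem:graph}
Every group $G$ is isomorphic to $\pi_1(K(\Gamma))$ for a connected graph $\Gamma$ with at least two non-edges. From a finite presentation of length $\ell$ one can compute such a graph with at most $5\ell$ vertices. If $|G|\leq\kappa$ with $\kappa$ infinite, then at most $\kappa$ vertices are needed.
\end{lem}

\begin{proof}
We may take the relators to be non-empty and cyclically reduced. Start with a bouquet of 4-cycles, one for each generator. A relator of length $k$ traces a closed walk $(p_j)$, indexed modulo $4k$, in which $p_j\neq p_{j+2}$ for all $j$. For each relator add new vertices $o$ and $u_j$, together with the edges $ou_j$, $u_ju_{j+1}$, $u_jp_j$ and $u_jp_{j+1}$. The only triangles are
\[
\{o,u_j,u_{j+1}\},\qquad\{u_j,u_{j+1},p_{j+1}\},\qquad\{u_j,p_j,p_{j+1}\},
\]
and there are no larger cliques. These triangles form a disc attached along the walk, so $\pi_1(K(\Gamma))\cong G$. The base point of the bouquet is one vertex, each generator contributes $3$ more, and each relator of length $k$ contributes $4k+1$. The bounds follow.
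\end{proof}

\section{Free idempotent generated semigroups over products of lattices}\label{sec:main}

Let $\Gamma$ be a connected graph with vertex set $V$ and set of non-edges $N$, where $|N|\geq2$. Let $A$, $B$ and $C$ be complete lattices, with $|C|\geq 2$. We suppose that $A$ contains an antichain of distinct elements $a_\nu$ $(\nu\in N)$, and that $V$ is an antichain in $B$. Having more than one element, neither antichain contains $0$ or $1$. Put
\[
X=A\times B\times C,
\]
and let $S$ be either $\oo(X)$ or $\oo_{01}(X)$.

Define the \emph{regions}
\[
P_*=\{(1,v,0):v\in V\}\qquad\text{and}\qquad P_\nu=\{(a_\nu,v,0):v\in\nu\}\quad(\nu\in N),
\]
and call their elements \emph{positions}. The regions are disjoint, and each has at least two elements. The only strict inequalities between positions are
\[
(a_\nu,v,0)<(1,v,0)\qquad(v\in\nu).
\]
In particular, \emph{no position lies above, or below, two distinct elements of one region}.

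An element $x\in X$ is \emph{neutral} if, for every region, $x$ lies below all or none of its elements, and also above all or none of its elements. Let $F$ be the set of neutral elements. The retracts that interest us consist of $F$ and one position from each region. We shall see that $F$ cannot move. The position in $P_*$ will travel over the vertices of $\Gamma$, and the position in $P_\nu$ will stop it from stepping across the non-edge $\nu$.

\begin{lem}\label{lem:neutral}
The following elements are neutral:
\begin{enumerate}
\item[(i)] $(a,0,c)$ and $(a,1,c)$, for all $a\in A$ and $c\in C$;
\item[(ii)] $(0,b,c)$, whenever $c\neq0$;
\item[(iii)] $(0,b,0)$, whenever $b$ lies below no element of $V$;
\item[(iv)] $(1,b,1)$, whenever $b$ lies above no element of $V$;
\item[(v)] $(a_\nu,v,1)$, whenever $v\in V\setminus\nu$.
\end{enumerate}
No element $(a,v,0)$ with $v\in V$ is neutral. In particular, no position is neutral.
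\end{lem}

\begin{proof}
The element $(a,0,c)$ is above no position, and whether it is below a position depends only on the first and third coordinates, which are constant on each region. The case of $(a,1,c)$ is dual. The elements in (ii)--(v) are incomparable with every position. For (v), note that a position below $(a_\nu,v,1)$ would have to be $(a_\nu,v,0)$, and this is not a position when $v\notin\nu$. Finally, $(a,v,0)$ is below exactly one element of $P_*$.
\end{proof}

\begin{lem}\label{lem:lattice}
If $Z$ is an antichain of positions, then $F\cup Z$ is a retract.
\end{lem}

\begin{proof}
We have $0,1\in F$, so by Lemma~\ref{lem:retract} it suffices to show that each $U\subseteq F\cup Z$ has a least upper bound in $F\cup Z$. Let $s$ be the join of $U$ in $X$.

Suppose first that $s$ is above no position, so that $U\subseteq F$. If $s$ is below some element of a region, then every member of $U$ is below the whole region, and hence so is $s$. Thus $s$ is neutral, and is the required bound.

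Suppose now that $s\geq x$ for some position $x$, and let $t$ be the meet in $X$ of the neutral elements above $s$. If $t$ is above some element of a region, then each of these neutral elements is above the whole region, and hence so is $t$. In particular $t$ is above the whole region of $x$, and so is below no position. Therefore $t$ is neutral, and it is the least upper bound of $U$ in $F$.

It remains to consider the possibility that some $z\in Z$ is an upper bound of $U$. If $z\in U$, then $z$ is the least upper bound. If $z\notin U$, then $U\subseteq F$, because $Z$ is an antichain. But then $s$, and with it the position $x$, is below the whole region of $z$, which is impossible.
\end{proof}

A \emph{configuration} is an antichain of positions that meets every region exactly once. The next lemma is the key to the construction.

\begin{lem}\label{lem:rigid}
Let $Z$ be a configuration, let $e$ be an idempotent with image $F\cup Z$, and let $e'$ be an idempotent with $e'\ar e$. Then $e'$ fixes $F$ pointwise and sends each element of $Z$ to a position in the same region. Consequently $\im e'=F\cup Z'$ for a configuration $Z'$.
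\end{lem}

\begin{proof}
For $x\in\im e$ write $x'=xe'$. Then $x'e=x$, and $x\mapsto x'$ is an order isomorphism from $\im e$ onto $\im e'$. Applying $e$, we see that for all $f\in F$,
\begin{equation}\label{eq:star}
f\leq x'\ \Rightarrow\ f\leq x\qquad\text{and}\qquad x'\leq f\ \Rightarrow\ x\leq f.
\end{equation}
If $x'=(a,b',c)$, then $(a,0,c)\leq x'\leq(a,1,c)$. By Lemma~\ref{lem:neutral}(i) and \eqref{eq:star}, we have $x=(a,b,c)$ for some $b$. So only the middle coordinate can change, and we keep this notation for the rest of the proof.

We use the following rule and its order dual. \emph{Suppose that $(\alpha,\gamma)\leq(a,c)$ in $A\times C$, that $(\alpha,d,\gamma)$ is neutral for every $d\geq b$, and that $e'$ fixes $(\alpha,b,\gamma)$. Then $x'=x$.} Indeed, applying $e'$ to $(\alpha,b,\gamma)\leq x$ gives $b\leq b'$. Hence $(\alpha,b',\gamma)$ is a neutral element below $x'$, and \eqref{eq:star} gives $b'\leq b$.

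Let $x=(a,b,c)\in F$. We show that $x'=x$ in the following cases, taken in order. The neutral elements needed are supplied by Lemma~\ref{lem:neutral}(ii)--(iv).
\begin{enumerate}
\item[(1)] If $a=0$ and $c\neq0$, then $x'$ is neutral, so $x'=x'e=x$.
\item[(2)] If $c\neq0$, use (1) and the rule with $(\alpha,\gamma)=(0,c)$.
\item[(3)] If $a=0$ and $c=0$, use (1) and the dual rule with $(\alpha,\gamma)=(0,1)$.
\item[(4)] If $b$ is below no element of $V$, use (3) and the rule with $(\alpha,\gamma)=(0,0)$.
\item[(5)] If $b$ is above no element of $V$, use (2) and the dual rule with $(\alpha,\gamma)=(1,1)$.
\end{enumerate}
If none of these applies, then $c=0$ and $b$ lies between two elements of the antichain $V$. Then $b\in V$, so $x$ is not neutral. Thus $e'$ fixes $F$.

Now let $x=(a,v,0)\in Z$, with $x'=(a,b',0)$. If $b'$ were below no element of $V$, then $(0,b',0)$ would be a neutral element below $x'$, and \eqref{eq:star} would give the contradiction $b'\leq v$. Similarly, using $(1,b',1)$, we see that $b'$ is above some element of $V$. Hence $b'\in V$, which is all that is needed if $x\in P_*$. Suppose that $x\in P_\nu$ and $b'\notin\nu$. Then $(a_\nu,b',1)$ is a neutral element above $x'$, so $v\leq b'$ and hence $b'=v\in\nu$, a contradiction. Thus $x'$ lies in the same region as $x$. Finally, $Z'=Ze'$ is an antichain because $x\mapsto x'$ is an order isomorphism.
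\end{proof}

Let $\Delta$ be the full subcomplex of $\Delta(S)$ on the retracts $F\cup Z$, where $Z$ is a configuration. By Lemma~\ref{lem:rigid}, it is a union of connected components.

\begin{lem}\label{lem:simplices}
Let $Z_1,\dots,Z_m$ be configurations. The retracts $F\cup Z_j$ form a simplex of $\Delta$ if and only if $Z_1\cup\dots\cup Z_m$ is an antichain.
\end{lem}

\begin{proof}
Suppose that $e_1,\dots,e_m$ are $\mathcal R$-related idempotents with $\im e_j=F\cup Z_j$, and that $z<z'$ with $z\in Z_j$ and $z'\in Z_l$. Then $z=ze_j\leq z'e_j$. By Lemma~\ref{lem:rigid}, $z'e_j$ is the element of $Z_j$ in the region of $z'$. This is not the region of $z$, contradicting the fact that $Z_j$ is an antichain.

Conversely, suppose that the union $Z$ is an antichain. By Lemma~\ref{lem:lattice} there is an idempotent $k$ with image $F\cup Z$. Let $\pi_j:F\cup Z\to F\cup Z_j$ fix $F$ and send each position to the element of $Z_j$ in its region. This map preserves order, since $Z$ is an antichain and the elements of $F$ are neutral. So $k\pi_j$ is an idempotent of $S$ with image $F\cup Z_j$, and its kernel does not depend on $j$.
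\end{proof}

\begin{lem}\label{lem:homotopy}
The complex $\Delta$ is homotopy equivalent to $K(\Gamma)$.
\end{lem}

\begin{proof}
Record a configuration by the middle coordinates of its positions. It becomes a pair $(v,w)$, where $v\in V$ and $w=(w_\nu)_{\nu\in N}$ with $w_\nu\in\nu\setminus\{v\}$. By Lemma~\ref{lem:simplices}, a finite set of such pairs is a simplex precisely when
\begin{equation}\label{eq:compat}
w_\nu\neq v'\quad\text{for all members $(v,w)$, $(v',w')$ of the set and all $\nu\in N$.}
\end{equation}
If $\nu=\{v,v'\}$ is a non-edge, then $w_\nu=v'$ is forced, so \eqref{eq:compat} fails. Hence $(v,w)\mapsto v$ is a simplicial map $\Delta\to K(\Gamma)$. By Quillen's fibre lemma \cite[Theorem A]{quillen}, a simplicial map is a homotopy equivalence if the inverse image of every closed simplex is contractible.

Let $\sigma$ be a finite non-empty clique. Its inverse image is the full subcomplex $\Delta_\sigma$ on the pairs $(v,w)$ with $v\in\sigma$. Since $\sigma$ contains no non-edge, we can choose $w^\sigma_\nu\in\nu\setminus\sigma$ for each $\nu$. Define $r(v,w)=(v,w^\sigma)$. For every simplex $\tau$ of $\Delta_\sigma$, the union of $\tau$ and its image under $r$ satisfies \eqref{eq:compat}. So $r$ is contiguous, and therefore homotopic, to the identity of $\Delta_\sigma$. The image of $r$ is the single simplex $\{(v,w^\sigma):v\in\sigma\}$, and so $\Delta_\sigma$ is contractible.
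\end{proof}

\begin{prop}\label{prop:realise}
With the notation above, let $e\in S$ be an idempotent with image $F\cup Z$, where $Z$ is a configuration. Then $\hbarr_e\cong\pi_1(K(\Gamma))$, and $\phi$ maps $\hbarr_e$ onto $\{e\}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:homotopy}, $\Delta$ is connected, so it is a component of $\Delta(S)$. Condition (i) of Lemma~\ref{lem:delta} holds by Lemmas~\ref{lem:simplices} and~\ref{lem:lattice}, and condition (ii) holds by Lemma~\ref{lem:rigid}. Hence $\hbarr_e\cong\pi_1(\Delta)\cong\pi_1(K(\Gamma))$.

Let $e_1,\dots,e_{2m}$ be the edges of a closed walk at $L_e$. On $\im e$, the product $e_1\cdots e_{2m}$ is a composite of bijections as in Lemma~\ref{lem:rigid}, each of which fixes $F$ and preserves regions. It is therefore the identity on $\im e$, and $ee_1\cdots e_{2m}=e$.
\end{proof}

Let $\beta(t)$ be the least $k$ with $\binom{k}{\lfloor k/2\rfloor}\geq t$, and put
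\[
n_0(\ell)=\beta(13\ell^2)+\beta(5\ell)+1=(3+o(1))\log_2\ell .
\]

\begin{thm}\label{thm:main}
A group $G$ is isomorphic to a maximal subgroup of $\ig(E(S))$ in each of the following cases.
\begin{enumerate}
\item[(i)] $G$ has a presentation of length $\ell$, $n\geq n_0(\ell)$, and $S=\en\fd_n$ or $S=\oo(T^n)$ for any non-trivial finite lattice $T$.
\item[(ii)] $G$ has a presentation of length $\ell$, and $S=\oo(\{1,\dots,m\}^d)$ with $m\geq13\ell^2$ and $d\geq5$.
\item[(iii)] $|G|\leq2^{|\Omega|}$ for an infinite set $\Omega$, and $S=\oo(\two^\Omega)$.
\end{enumerate}
In each case the subgroup may be chosen to have trivial image under $\phi$.
\end{thm}

\begin{proof}
Take $\Gamma$ as in Lemma~\ref{lem:graph}. By Proposition~\ref{prop:realise}, we need only write the lattice as $A\times B\times C$ with large enough antichains in $A$ and $B$. In (i) and (ii) we have $|V|\leq5\ell$ and $|N|\leq13\ell^2$.

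For (i), write $T^n=A\times B\times C$ with $A=T^{\beta(13\ell^2)}$, $B=T^{\beta(5\ell)}$, and $C$ the product of the remaining factors. The middle level of $\{0,1\}^k\subseteq T^k$ is an antichain of size $\binom{k}{\lfloor k/2\rfloor}$. Taking $T=\two$ gives the result for $\en\fd_n$, with or without bounds.

For (ii), take $A=B=\{1,\dots,m\}^2$, which has an antichain of size $m$, and take $C=\{1,\dots,m\}^{d-4}$.

For (iii), we have $\two^\Omega\cong A\times A\times\two$, where $A$ is the power set of $\Omega\times\{0,1\}$. The graphs of the functions $\Omega\to\{0,1\}$ form an antichain of size $2^{|\Omega|}$ in $A$.
\end{proof}

\begin{cor}\label{cor:main}
Let $E_n=E(\en\fd_n)$.
\begin{enumerate}
\item[(i)] Up to isomorphism, the maximal subgroups of the semigroups $\ig(E_n)$, $n\geq1$, are precisely the finitely presented groups.
\item[(ii)] The word problem of $\ig(E_n)$ is undecidable for every $n\geq40$.
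\item[(iii)] For all sufficiently large $n$, every finitely presented group embeds in $\ig(E_n)$.
\item[(iv)] None of the following can be decided, given $n$ and $e\in E_n$: whether $\hbarr_e$ is trivial; whether it is finite; whether it is free; whether $\phi$ is injective on it.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Since $E_n$ is finite, so is $\gh(E_n)$, and each $\hbarr_e$ is finitely presented. The converse is Theorem~\ref{thm:main}.

(ii) Collins \cite{collins} gives a group with undecidable word problem, on ten generators, whose relators have total length less than $500$. Since $\binom{25}{12}=5200300\geq13\cdot600^2$ and $\binom{14}{7}=3432\geq5\cdot600$, we have $n_0(600)\leq40$. So this group is a subgroup of $\ig(E_n)$ for all $n\geq40$. A solution of the word problem of $\ig(E_n)$ would solve that of each of its finitely generated subgroups.

(iii) Apply Theorem~\ref{thm:main} to Higman's finitely presented group containing all finitely presented groups \cite[Chapter IV]{ls}.

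(iv) From a finite presentation we can compute $\Gamma$, $n$, $F\cup Z$ and, by the formula in Lemma~\ref{lem:retract}, $e$. For this $e$, the morphism $\phi$ is injective on $\hbarr_e$ only if that group is trivial. Now use the Adian--Rabin theorem \cite[Chapter IV]{ls}, by which triviality, finiteness and freeness cannot be decided from a finite presentation.
\end{proof}

The order of growth of $n_0(\ell)$ is best possible. Indeed, $|E_n|\leq2^{n2^n}$, whereas repeated squaring gives each cyclic group of order less than $2^k$ a presentation of length at most $5k$.

\section{Idempotents with small image}\label{sec:stable}

The idempotents used above have very large images. We now show that this is unavoidable, and for a reason that has nothing to do with lattices.

Let $W$ be the free algebra on a set $Y$ in a non-trivial variety, let $S=\en W$, and let $e\in S$ be an idempotent with image $M$. For $J\subseteq Y$, let $\langle J\rangle$ be the subalgebra generated by $J$. Being a retract of a free algebra, $M$ is projective.

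Define a bipartite graph $\Lambda$ as follows. Its vertices are the surjective morphisms $p:W\to M$ and the morphisms $i:M\to W$ that have a right inverse. We join $i$ to $p$ when $ip=1_M$. Sending this edge to the idempotent $pi$ projects $\Lambda$ to $\gh(E)$, with $p$ lying over its kernel and $i$ over its image.

An idempotent with the same kernel as $p$ equals $pi$ for a unique neighbour $i$ of $p$, and an idempotent with the same image as $i$ equals $pi$ for a unique neighbour $p$ of $i$. So walks lift uniquely. Write $e=p_ei_e$, where $i_e$ is the inclusion of $M$. A closed walk $e_1,\dots,e_{2m}$ at $L_e$ lifts to a walk from $i_e$ to $\alpha i_e$ for some $\alpha\in\aut M$, and cancelling the factors $ip$ gives
\[
ee_1\cdots e_{2m}=p_e\alpha i_e .
\]
Also $H_e=\{p_e\alpha i_e:\alpha\in\aut M\}\cong\aut M$. By Proposition~\ref{prop:gh}, the map $\phi:\hbarr_e\to H_e$ is therefore an isomorphism provided that
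\begin{equation}\label{eq:goal}
\text{$\Lambda$ is connected and its closed walks project to null-homotopic walks.}
\end{equation}
For walks in $\Lambda$ with the same endpoints, we write $\simeq$ to mean that their projections are homotopic.

\begin{lem}\label{lem:squares}
Let $k\in E$.
\begin{enumerate}
\item[(i)] If $i,i'$ are neighbours of $p$ with $ik=i$ and $i'k=i'$, then $(p,i,kp)\simeq(p,i',kp)$.
\item[(ii)] If $p,p'$ are neighbours of $i$ with $kp=p$ and $kp'=p'$, then $(p,i,p')\simeq(p,ik,p')$.
\end{enumerate}
\end{lem}

\begin{proof}
The squares $\begin{bmatrix}pi&pi'\\kpi&kpi'\end{bmatrix}$ and $\begin{bmatrix}pi&pik\\p'i&p'ik\end{bmatrix}$ are, respectively, up-down and left-right singular by way of $k$.
\end{proof}

From now on we assume one of the following:
\begin{enumerate}
\item[(a)] $M$ is finite and $|Y|\geq3|M|^3$;
\item[(b)] $M$ is finitely generated and $Y$ is infinite.
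\end{enumerate}
Call a subset of $Y$ \emph{small} if it has at most $|M|^2$ elements in case (a), and if it is finite in case (b). Fix generators $m_1,\dots,m_g$ of $M$, with $g\leq|M|$ in case (a). Choose disjoint ordered $g$-element subsets of $Y$, called \emph{blocks}: $2|M|^2+1$ of them in case (a), and infinitely many in case (b). The union of any two small sets then misses some block.

For a surjection $p$ and a block $D$, let $p^D$ send the elements of $D$ to $m_1,\dots,m_g$, in order, and agree with $p$ on $Y\setminus D$. Fix a surjection $p_0$ with $p_0^D=p_0$ for every block $D$.

Say that a set of surjections is \emph{linked over} $J\subseteq Y$ if its members agree on $J$ and their values on $J$ generate $M$. We can always shrink such a $J$ to a small set. By projectivity, the surjections have a common neighbour with image in $\langle J\rangle$.

\begin{lem}\label{lem:linked}
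If $p$ and $q$ are linked over $J$, and $i$ is a common neighbour with image in $\langle J\rangle$, then the $\simeq$-class $[p,q]$ of $(p,i,q)$ depends only on $p$ and $q$. If $\{p,q,r\}$ is linked, then $[p,q][q,r]=[p,r]$.
\end{lem}

\begin{proof}
We may enlarge $J$ to the set of all $y\in Y$ with $yp=yq$. Define $k\in S$ by $yk=y$ for $y\in J$, and $yk=yqi$ for $y\in Y\setminus J$. Then $k$ is an idempotent with image $\langle J\rangle$, and $kp=q$. Lemma~\ref{lem:squares}(i) gives the first claim. For the second, use one neighbour $i$ for all three classes.
\end{proof}

\begin{lem}\label{lem:generate}
The class of any walk $(p,i,p')$ is a product of classes of the form $[q,r]$.
\end{lem}

\begin{proof}
We first arrange that $\im i\subseteq\langle J\rangle$ for a small set $J$. This is automatic in case (b). In case (a), let $J$ contain one representative of each fibre of the map $Y\to M\times M$, $y\mapsto(yp,yp')$, and let $k$ send each $y$ to its representative. By Lemma~\ref{lem:squares}(ii) we may replace $i$ by $ik$.

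Choose a block $D$ missing $J$, and put $q=p^D$ and $q'=(p')^D$. Since $ip=1_M$, the set $Jp$ generates $M$. Thus $p$ and $q$ are linked over $J$, and $(p,i,q)$ represents $[p,q]$. Likewise $(q',i,p')$ represents $[q',p']$. It remains to deal with $(q,i,q')$.

The maps $q,q'$ are linked over $D$; let $i_0$ be a common neighbour with image in $\langle D\rangle$. Define $k\in S$ by $yk=y$ for $y\in D$, and $yk=yq'i$ for $y\in Y\setminus D$. On $\langle J\rangle$ the map $k$ agrees with $q'i$, so $ik=iq'i=i$. Hence $k$ is idempotent. Also $i_0k=i_0$ and $kq=q'$. By Lemma~\ref{lem:squares}(i) we have $(q,i,q')\simeq(q,i_0,q')$, which represents $[q,q']$.
\end{proof}

\begin{thm}\label{thm:stable}
Let $W$ be a free algebra in a non-trivial variety, and let $e$ be an idempotent of $\en W$ with image $M$. Suppose that $M$ is finite and $W$ has rank at least $3|M|^3$, or that $M$ is finitely generated and $W$ has infinite rank. Then $\phi$ restricts to an isomorphism from $\hbarr_e$ onto $H_e\cong\aut M$.
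\end{thm}

\begin{proof}
We verify \eqref{eq:goal}. Given a surjection $p$, choose a small set $J$ such that $Jp$ generates $M$, and a block $D$ missing $J$. Put
\[
\gamma(p)=[p,p^D][p^D,p_0].
\]
The existence of these walks shows that $\Lambda$ is connected.

We claim that $\gamma(p)$ does not depend on the choices. Let $D'$ be another block missing $J$, and put $r=(p^D)^{D'}=(p^{D'})^D$. Then $\{p^D,r,p_0\}$ is linked over $D$, and $\{p,p^D,r\}$ is linked over $J$. Lemma~\ref{lem:linked} gives
\[
[p,p^D][p^D,p_0]=[p,p^D][p^D,r][r,p_0]=[p,r][r,p_0],
\]
and the last expression is symmetric in $D$ and $D'$. So for fixed $J$ the block is immaterial. Any two choices of $J$ are missed by a common block, and the claim follows.

Now let $p$ and $q$ be linked over a small set $J$, and let $D$ miss $J$. Then $\{p,q,p^D,q^D\}$ is linked over $J$, and $\{p^D,q^D,p_0\}$ is linked over $D$. Hence
\[
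[p,q]\gamma(q)=[p,q^D][q^D,p_0]=[p,p^D][p^D,q^D][q^D,p_0]=\gamma(p).
\]
By Lemma~\ref{lem:generate}, every walk from a surjection $p$ to a surjection $q$ therefore lies in the class $\gamma(p)\gamma(q)^{-1}$. In particular, closed walks project to null-homotopic walks.
\end{proof}

For sets, vector spaces and free $G$-acts, the results quoted in the Introduction give far better bounds on the rank. The point of Theorem~\ref{thm:stable} is that it needs no information about the variety, and Theorem~\ref{thm:main} shows that its restriction on the size of the image cannot be dropped.

We leave two questions open. We do not know whether the dimension five in Theorem~\ref{thm:main}(ii) can be lowered. Nor do we know whether some classical family of finite \emph{regular} monoids yields all finitely presented groups; the monoids used here are not regular.

\end{document}
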